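# Hochschild homology of Lie groupoids: the conjectures of Benameur–Nistor and Brylinski

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Benameur and Nistor that the Hochschild homology of the algebra of complete symbols on an arbitrary Lie groupoid is the homogeneous Poisson homology of the dual Lie algebroid. This determines all residue traces and completes the computation for all foliations. We also settle Brylinski's conjecture on the Hochschild homology of smooth crossed products by a compact Lie group $G$. It holds for all actions of $G$ if and only if the identity component of $G$ is abelian.

## 1. Results

The pseudodifferential calculus of a Lie groupoid $\mathcal G\rightrightarrows M$ is an extension
$$0\to C_c^\infty(\mathcal G)\to\Psi^\infty(\mathcal G)\to\mathcal A\to0 .$$
Descriptions of Hochschild homology by differential forms have been conjectured for the quotient in general, and for the ideal in the case of compact group actions. We settle both conjectures. Coefficients are complex throughout.

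### 1.1. Complete symbols

As in [BN1], $M$ is $\sigma$-compact and may have corners. Let $A$ be the Lie algebroid, of rank $r$, and let $X=A^*\smallsetminus0$ with its linear Poisson structure. The algebra $\mathcal A$ consists of classical complete symbols of integer order, supported over compact subsets of $M$. Its Hochschild complex is
$$\mathcal H_q(\mathcal A)=\bigcup_{n,K}(\mathcal A^n_K)^{\widehat\otimes(q+1)},$$
where $\mathcal A^n_K$ is the space of symbols of order $\le n$ supported over the compact set $K$. The complex is filtered by total order.

Let $\Omega^q_k$ be the space of $q$-forms on $X$ that are homogeneous of degree $k$ and supported over a compact set. Let $\delta:\Omega^q_k\to\Omega^{q-1}_{k-1}$ be the Poisson differential, with homology $H^\delta_q(X)_k$. Let $\widehat\Omega^q$ be the space of formal sums $\sum_{k\le m}\omega_k$, $\omega_k\in\Omega_k^q$, supported over a common compact set.

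Benameur and Nistor showed that the order spectral sequence has $E^2_{k,q-k}=H_q^\delta(X)_k$. They conjectured that it always degenerates at $E^2$ and converges [BN1, Introduction and §3].

**Previous results.** The case $A=TM$ is due to Wodzicki [Wo] and Brylinski–Getzler [BrG]. Calculi on manifolds with boundary or corners, and families of these, were treated in [MN, LM, BN1, BN2]. For foliations, [BN3] computes $E^2$, the lowest and highest Hochschild groups, and all the groups for Diophantine linear flows on tori. Its general formula is conditional on degeneration.

There are related results for differential operators [Ka, KP] and for formal deformation quantizations [Sh, Do]. The latter express Hochschild homology through the formal Poisson structure that the formality theorem attaches to a star product. We do not use these results.

**Theorem A.** *For every Lie groupoid there is a quasi-isomorphism*
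$$\chi=\sum_{j\ge0}\chi_j:(\mathcal H_\bullet(\mathcal A),b)\longrightarrow(\widehat\Omega^\bullet,-i\delta),$$
*where $\chi_j$ is a polydifferential operator lowering order by $j$, and*
$$\chi_0(a_0\otimes\cdots\otimes a_q)=\tfrac1{q!}\,a_0\,da_1\cdots da_q .$$
*Moreover:*

1. *The order spectral sequence degenerates at $E^2$, and $\operatorname{gr}_kHH_q(\mathcal A)\cong H^\delta_q(X)_k$.*
2. *If $M$ is compact, then*
$$HH_q(\mathcal A)\cong\bigoplus_{k\ge0}H^\delta_q(X)_k\ \oplus\ \prod_{k<0}H^\delta_q(X)_k .$$
3. *For the algebra $\mathcal A_0$ of symbols of order $\le0$, the map $\chi$ restricts to a quasi-isomorphism from $\mathcal H(\mathcal A_0)$ to the complex of sums $\sum_{k\le0}\omega_k$ with $\omega_0$ pulled back from $X/\mathbb R_+$.*

Degeneration is not a general property of filtered quantizations. For the Moyal product on symbols on $\mathbb R^2\smallsetminus0$, with $[\xi_1,\xi_2]=i$, one has $d^1=0$ and $d^2\ne0$.

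Theorem A removes the hypothesis from the formula of [BN3].

**Corollary 1.** *For every foliation $F$ of dimension $p$ and codimension $q$ on a closed manifold,*
$$HH_k(\mathcal A(M,F))\cong\bigoplus_{j=0}^qH^{2p+j-k,\,j}(S^*F\times S^1,F_1).$$
*Here $F_1$ is the pulled-back foliation, and $H^{a,j}$ is leafwise cohomology in degree $a$ with coefficients in transverse $j$-forms.*

Call a continuous functional on $\Omega^0_k$ a *Poisson residue of degree $k$* if it vanishes on $\delta\Omega^1_{k+1}$, that is, on Poisson brackets.

**Corollary 2.** *For any Lie groupoid with compact base, the continuous traces on $\mathcal A$ are exactly the functionals*
$$a\mapsto\sum_{k\ge k_0}\lambda_k\big(\chi(a)_k\big),$$
*where $k_0\in\mathbb Z$ and $\lambda_k$ is a Poisson residue of degree $k$. The trace determines the $\lambda_k$.*

### 1.2. Compact group actions

Let a compact Lie group $G$ act on a manifold $M$ without boundary, and put $\Lambda=\{(g,x):gx=x\}$. Let $\Omega_{\rm rel}$ be the sheaf on $G\times M$ of forms on $M$ depending smoothly on $g$, and let $d$ be the differential along $M$. With $\mathcal I$ the vanishing ideal of $\Lambda$, put
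$$\Omega_\Lambda=\Omega_{\rm rel}/(\mathcal I\,\Omega_{\rm rel}+d\mathcal I\wedge\Omega_{\rm rel}).$$
A section $\omega$ restricts to a form $\omega_g$ on each fixed set $M^g$. It is *horizontal* if each $\omega_g$ is killed by contraction with the Lie algebra of the centralizer of $g$. It is *basic* if it is also $G$-invariant.

Brylinski [Br] proposed in 1987 that the Hochschild–Kostant–Rosenberg (HKR) map identifies $HH_\bullet(C^\infty(M)\rtimes G)$ with the basic forms. Pflaum, Posthuma and Tang [PPT] pointed out that a major part of the proof was missing. They stated the assertion as a conjecture and proved it for $G=S^1$. The case of finite groups is classical.

**Theorem B.** *Let $G$ be a compact Lie group with identity component $G^0$.*

1. *If $G^0$ is abelian, Brylinski's conjecture holds for every $G$-manifold.*
2. *If $G^0$ is not abelian, it fails for some closed $G$-manifold. Already the map $HH_0\to C^\infty(\Lambda)^G$ is not injective.*

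### 1.3. Method

We identify the Hochschild complex of $\mathcal A$ with a complex of generalized functions on a formal loop space. We then linearize the differential of that space by a change of coordinates, which acts on symbols through the Fourier transform. The linearization adapts the path-space construction of rational homotopy theory [VS]. Viewing HKR as a linearization of loop spaces is an idea from derived geometry; see [BZN].

Sections 2–6 prove Theorem A. We make no claim about the compatibility of $\chi$ with Connes' operator $B$. Section 7, which is independent, proves Theorem B.

## 2. A linearization theorem

In Sections 2 and 3, algebras are graded commutative, and their differentials are written $Q$ and have degree $+1$. Let $R=C^\infty(M)$, and let $C=\Gamma(\Lambda A^*)$ be the Chevalley–Eilenberg algebra. It has local coordinates $x^i$ of degree $0$ and $c^a$ of degree $1$.

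A $C$-module is *projective* if it is finitely generated and projective as a graded module. A dg module is *contractible* if it has a $C$-linear contracting homotopy. Let $\Omega_C$ be the dg module of smooth one-forms, locally free on $dx^i,dc^a$. Derivations from $C$ into a product of projective modules correspond to $C$-linear maps out of $\Omega_C$.

A *thickening* of $C$ is a dg algebra $P$, complete with respect to a dg ideal $I=I_P$, such that $P/I=C$, the module $N_P=I/I^2$ is projective, and $\operatorname{gr}P=\operatorname{Sym}_CN_P$. A *section* is a dg algebra map $C\to P$ splitting the projection. Modulo $I^2$, the difference of two sections is a derivation, so it defines a dg map $\Omega_C\to N_P$.

For a projective graded module $U$, let $U\oplus QU$ be the dg module freely generated by $U$. It is contractible, by $u+Qu'\mapsto u'$. Put
$$T(U)=\widehat{\operatorname{Sym}}_C(U\oplus QU).$$

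Let $T=T(\Omega_C[1])$. Write $f\mapsto\bar f$ for the universal derivation of degree $-1$, and put $\hat f=Q\bar f+\overline{Qf}$. Since $Q\hat f=\widehat{Qf}$, the closed ideal $\hat I$ generated by the $\hat f$ is a dg ideal.

If $q^j$ runs through the local coordinates $x^i,c^a$, then $q^j,\bar q^j,\hat q^j$ are local coordinates for $T$. Glue the local derivations $\sum_j\bar q^j\,\partial/\partial q^j$ with a partition of unity. The result is a derivation $\gamma$ of degree $-1$ that raises symmetric degree by one, preserves $\hat I$, and satisfies $\gamma f=\bar f$ for $f\in C$.

Therefore $\theta=[Q,\gamma]$ commutes with $Q$, raises symmetric degree by one, preserves $\hat I$, and satisfies $\theta f=\hat f$. Its exponential is a dg automorphism of $T$, and
$$\exp(\theta)f-f-\hat f\in I_T\hat I\qquad(f\in C).\tag{1}$$

Now let $P$ be a thickening, regarded as a $C$-algebra through a section $e_0$. Any derivation $\sigma:C\to I_P$ of degree $-1$ defines a dg $C$-algebra map $\phi_\sigma:T\to P$ with
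$$\phi_\sigma(\bar f)=\sigma f,\qquad\phi_\sigma(\hat f)=[Q,\sigma]f .$$
We obtain a section $e_\sigma=\phi_\sigma\circ\exp(\theta)|_C$, and
$$e_\sigma\equiv e_0+[Q,\sigma]\pmod{I_P^2}.\tag{2}$$

**Lemma 3.**

(a) *Each $[Q,\sigma]f$ lies in the closed ideal generated by $(e_\sigma-e_0)(C)$.*

(b) *If $N_P$ is contractible, every section $e_1$ equals $e_\sigma$ for some $\sigma$.*

*Proof.* (a) Let $I'\subset T$ be the closed ideal generated by the elements $\exp(\theta)f-f$. By (1), $\hat I\subset I'+I_T\hat I$. Iterating and using closedness gives $\hat I\subset I'$. Apply $\phi_\sigma$.

(b) Write $I=I_P$. For $k\ge1$, the module $I^k/I^{k+1}=\operatorname{Sym}^k_CN_P$ has a contraction $h$: extend that of $N_P$ as a derivation and divide by $k$.

Suppose $e_1\equiv e_\sigma$ modulo $I^k$, as holds for $k=1$ and $\sigma=0$. Then $\Delta=e_1-e_\sigma$ induces a derivation $C\to I^k/I^{k+1}$ commuting with $Q$. Hence $\Delta=[Q,h\Delta]$. Since $\Omega_C$ is projective, $h\Delta$ lifts to a derivation $\tau:C\to I^k$.

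Replacing $\sigma$ by $\sigma+\tau$ changes $\phi_\sigma(\hat f)$ by $[Q,\tau]f$. It changes $\phi_\sigma$ on $I_T^2$ only by elements of $I^{k+1}$. So (1) gives $e_1\equiv e_{\sigma+\tau}$ modulo $I^{k+1}$. The successive corrections converge. ∎

**Proposition 4.** *Let $P$ be a thickening with $N_P$ contractible. Let $e_0,e_1$ be sections for which $\Omega_C\to N_P$ is a split injection of graded modules. Suppose that the quotient $W$ of $P$ by the closed ideal generated by $(e_1-e_0)(C)$ is a thickening. Then there is an isomorphism of filtered dg algebras $\widehat{\operatorname{gr}}\,W\to W$ inducing the identity on associated graded algebras.*

*Proof.* Write $e_1=e_\sigma$, and embed $\Omega_C$ in $N_T$ by $df\mapsto\hat f$. By Lemma 3(a), the composite $T\to P\to W$ kills $\hat I$. Its restriction to symmetric degree one therefore gives a dg $C$-linear map
$$\beta:N_T/\Omega_C\to I_W .$$
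Let $\bar\beta$ be its reduction modulo $I_W^2$. By (2), there is a morphism of graded-split exact sequences of dg modules
$$\begin{array}{ccccccccc}0&\to&\Omega_C&\to&N_T&\to&N_T/\Omega_C&\to&0\\&&\|&&\downarrow&&\downarrow{\scriptstyle\bar\beta}\\0&\to&\Omega_C&\to&N_P&\to&N_W&\to&0.\end{array}$$
Both middle terms are contractible, so $\bar\beta$ is a homotopy equivalence.

Choose a dg map $\psi$ and a homotopy $k$ with $\bar\beta\psi=1+[Q,k]$. Lift $k$ to a $C$-linear map $\tilde k:N_W\to I_W$. Then $\beta\psi-[Q,\tilde k]$ is a dg splitting of $I_W\to N_W$. Its multiplicative extension $\widehat{\operatorname{Sym}}_CN_W\to W$ is the required isomorphism. ∎

## 3. The formal loop space of a groupoid

### 3.1. Resolving the diagonal

Let $J$ be the algebra of Taylor series along the diagonal of $M\times M$. Locally its elements are power series in $z=x'-x$ with coefficients smooth in $x$. Let $C^{(2)}$ be the Chevalley–Eilenberg algebra of $A\times A$ with coefficients in $J$.

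Put $E=T(C\otimes_R\Omega^1(M)[1])$, and write $\eta^i$ for the generator of degree $-1$ corresponding to $dx^i$. A linear connection $\nabla$ on $A$ gives a derivation $\sigma=\sum\eta^i\nabla_{\partial_i}$. Besides the inclusion $C\subset E$, we thus have a second section $e=e_\sigma$.

By (2), $e(x^i)-x^i\equiv Q\eta^i$ modulo $I_E^2$ and the $c^a$. So the elements $e(x^i)-x^i$ and $\eta^i$ form a local basis of $N_E$. By Taylor's formula, the map $f\otimes g\mapsto f\,e(g)$ extends to $J$, sending $z^i$ to $e(x^i)-x^i$. It identifies
$$E=J\otimes_R\Gamma(\Lambda A^*\otimes\Lambda T^*M),$$
where $R$ acts through the first variable. Counting degrees gives
$$Q\eta^i=Y^i+O(\eta c),\qquad e(c^a)=\sum_b\tau^a_b\,c^b+O(\eta cc),\tag{3}$$
with $Y^i,\tau^a_b$ local sections of $J$ satisfying $Y^i=z^i+O(z^2)$ and $\tau^a_b=\delta^a_b+O(z)$.

The two sections define a dg map $C^{(2)}\to E$. Let $N$ be a $J$-module with a flat $(A\times A)$-connection, whose components we call $\nabla^0,\nabla^1$. Extending scalars in its Chevalley–Eilenberg complex gives a differential on $E\otimes_JN$:
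$$\partial(\epsilon\otimes n)=Q\epsilon\otimes n+\sum_ac^a\epsilon\otimes\nabla^0_an+\sum_ae(c^a)\epsilon\otimes\nabla^1_an.\tag{4}$$

### 3.2. The loop algebra

Let $s,t$ be the source and target maps. For $\alpha\in\Gamma(A)$, let $\alpha^R$ be the right-invariant vector field and $\alpha^L$ its image under inversion. Along $M$, the sum $\alpha^R+\alpha^L$ is tangent to $M$ and equals the anchor of $\alpha$.

Choose a tubular neighbourhood of $M$ in $\mathcal G$, with coordinates $(x,v)\in A$, such that $t(x,v)=x$ and
$$\alpha^Rv^a=\alpha^a=-\alpha^Lv^a\quad\text{on }M.$$
Let $\widehat{\mathcal O}$ be the algebra of Taylor series on $\mathcal G$ along $M$. It is a $J$-algebra through $(t,s)$, with flat connection $\nabla^0_\alpha=\alpha^R$, $\nabla^1_\alpha=\alpha^L$. Formula (4) makes
$$W=E\otimes_J\widehat{\mathcal O}=\Gamma\big(\Lambda A^*\otimes\Lambda T^*M\otimes\widehat{\operatorname{Sym}}\,A^*\big)$$
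a dg algebra, with local coordinates $x,c,\eta,v$.

Give $v,\eta$ *weight* one and $x,c$ weight zero. A subscript $w$ on a derivation means that it raises weight by $w$.

**Proposition 5.** *The differential of $W$ has the form $Q=\sum_{w\ge0}Q_w$. There is a derivation $Z=\sum_{w\ge1}Z_w$ of degree zero such that*
$$Q=\exp(Z)\,Q_0\exp(-Z).$$

*Proof.* Let $H=C^{(2)}\otimes_J\widehat{\mathcal O}$. It has coordinates $x,v,c,c'$ and receives two dg maps $t^*,s^*$ from $C$. Setting $v=0$ and $c'=c$ is a dg map $H\to C$, because $\alpha^R+\alpha^L$ restricts to the anchor. So $H$ is a thickening.

We have $Qv^a=c^a-c'^a+O(v)$. Hence $N_H$ is the dg module freely generated by the submodule $C\otimes_R\Gamma(A^*)$ spanned by the $v^a$. In particular it is contractible.

Form $P=E\,\widehat\otimes_C\,H$ using the inclusion $C\subset E$ and $t^*$. Then $N_P=N_E\oplus N_H$ is contractible. The two remaining maps $e$ and $s^*$ are sections of $P$, and
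$$e(x^i)-s^*x^i=z^i+O(v),\qquad e(c^a)-s^*c^a=c^a-c'^a+O(z,\eta).$$
Together with $v^a$ and $\eta^i$, these elements form a local basis of $N_P$. Thus $\Omega_C\to N_P$ is split injective.

The quotient of $P$ by these elements is $E\otimes_{C^{(2)}}H=W$, which is a thickening with ideal $(v,\eta)$. Proposition 4 gives an algebra automorphism of $W$ that conjugates $Q_0$ to $Q$ and is the identity on $\operatorname{gr}W$. Let $Z$ be its logarithm. ∎

## 4. Symbols on the loop space

Fix a positive density $\mu$ on $A$, and use local frames $\alpha_a$ of volume one. An operator on $\mathcal G$ then has a convolution kernel $\kappa$, a generalized function conormal to $M$. Modulo smooth functions,
$$\kappa(x,v)=(2\pi)^{-r}\int e^{iv\cdot\xi}a(x,\xi)\,d\xi .$$
Let $\mathcal S$ be the space of all formal sums $a=\sum_{k\le m}a_k$ of homogeneous functions on $X$, with no support condition. It is a unital algebra containing $\mathcal A$. We use three standard properties of the calculus (see [NWX]).

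**(S1)** The product is $a\star a'=\sum_{j\ge0}B_j(a,a')$, where $B_j$ is bidifferential and homogeneous of degree $-j$. Here $B_0(a,a')=aa'$ and $B_1(a,a')-B_1(a',a)=-i\{a,a'\}$.

**(S2)** A differential operator on $\mathcal G$, applied to kernels, acts on $\mathcal S$ through its Taylor series along $M$. The rule is $v^a\mapsto i\,\partial/\partial\xi_a$ and $\partial/\partial v^a\mapsto i\xi_a$.

**(S3)** Let $D_\alpha\in\mathcal S$ be the operator $\alpha^R$, with principal symbol $i\xi(\alpha)$. Its formal transpose is $D_\alpha^t=-D_\alpha-\operatorname{div}\alpha$, where $\operatorname{div}\alpha=L_\alpha\mu/\mu$. If $a$ has kernel $\kappa$ and $f,g\in R$, then
$$f\star a\star g,\qquad D_\alpha\star a,\qquad a\star D_\alpha^t$$
have kernels $(t^*f)(s^*g)\kappa$, $\alpha^R\kappa$ and $\alpha^L\kappa$.

These follow respectively from stationary phase, the Fourier transform, and integration by parts.

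Let $N$ be an $\mathcal S$-bimodule whose $R\otimes R$-action extends compatibly to $J$. It has the flat connection
$$\nabla^0_\alpha n=D_\alpha n,\qquad\nabla^1_\alpha n=nD^t_\alpha .$$
Let $\mathsf K(N)$ be the complex (4), twisted by the orientation local system of $A$ and graded homologically by $q=r-\deg$. Then
$$\mathsf K_q(N)=\Gamma(\Lambda^qV)\otimes_RN,\qquad V=T^*M\oplus A.$$
In this identification $1\in\Lambda^0V$ is $c^{\rm top}=c^1\cdots c^r$. Exterior multiplication by $dx^i$ is multiplication by $\eta^i$, and exterior multiplication by $\alpha_a$ is $\partial/\partial c^a$. We give $dx^i$ order $0$ and $\alpha_a$ order $1$.

**Lemma 6.** *The differential of $\mathsf K(\mathcal S)$ is $\partial=\sum_{j\ge1}\partial_j$, where $\partial_j$ is a differential operator homogeneous of degree $-j$. There is a series $\Theta=1+\sum_{j\ge1}\Theta_j$ of the same kind with $\Theta\partial=\partial_1\Theta$.*

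*Proof.* Locally $\mathsf K(\mathcal S)=\mathcal S[c,\eta]$. A continuous derivation $D$ of $W$ is a vector field in $x,v,c,\eta$, so by (S2) it acts on $\mathsf K(\mathcal S)$ as an operator $\widetilde D$. This is the usual action of vector fields on generalized functions. It is independent of coordinates and respects graded commutators.

By (S3), formula (4) is the same differential expression for $N=\mathcal S$ as for $N=\widehat{\mathcal O}$. Thus $\partial=\widetilde Q$.

Multiplication by $x,\eta,v,c$ changes order by $0,0,-1,-1$ respectively. In each case this is minus the sum of weight and degree. So a derivation of degree $d$ and weight $w$ acts as a differential operator homogeneous of degree $-d-w$. Take $\partial_j=\widetilde Q_{j-1}$ and $\Theta=\exp(-\widetilde Z)$, and apply Proposition 5. ∎

## 5. Comparison with the Hochschild complex

Let $\mathcal J$ be the algebra of Taylor series along the diagonal of $X\times X$. Let $\mathcal B$ consist of the formal sums $\sum_{k\le m}n_k$, with $n_k\in\mathcal J$ homogeneous of degree $k$ under simultaneous dilation.

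Sums of tensors $u\otimes w$ of homogeneous functions realize every finite jet of such an element at any point. Hence operations on $\mathcal S\otimes\mathcal S$ given by series of polydifferential operators extend to $\mathcal B$, together with all identities between them. By (S1), this applies to:

- the *outer* bimodule structure $a(u\otimes w)a'=(a\star u)\otimes(w\star a')$, whose restriction to $R\otimes R$ extends to $J$;
- the commuting *inner* structure $a\cdot(u\otimes w)\cdot a'=(u\star a')\otimes(a\star w)$;
- the maps $\operatorname{ev}_m(u\otimes w)=u\star m\star w$, for $m\in\mathcal S$;
- the map $\varepsilon(u\otimes w)=w\star u$.

Each $\operatorname{ev}_m:\mathcal B\to\mathcal S$ is a $J$-linear map of outer bimodules, and
$$\operatorname{ev}_m(a\cdot n\cdot a')=\operatorname{ev}_{a'\star m\star a}(n).\tag{5}$$
The map $\varepsilon$ respects the inner structure and kills outer commutators.

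Form $\mathsf K(\mathcal B)$ using the outer structure. It is a complex of bimodules for the inner structure.

### 5.1. A resolution

We augment $\mathsf K(\mathcal B)$ by $\varepsilon:\mathsf K_0(\mathcal B)=\mathcal B\to\mathcal S$, and first check that $\varepsilon\partial=0$.

Since $z^in$ is an outer commutator, $\varepsilon$ kills $z^i\mathcal B$. So it kills $\partial(\eta^ic^{\rm top}\otimes n)=Y^in$. Next, $Q(\iota_\alpha c^{\rm top})=(\operatorname{div}\alpha)c^{\rm top}$, and therefore
$$\partial(\iota_\alpha c^{\rm top}\otimes n)\equiv(D_\alpha+\operatorname{div}\alpha)\,n-n\,(D_\alpha+\operatorname{div}\alpha)\pmod{z\mathcal B}.$$
This too is an outer commutator.

By (3) and (4), the differential does not raise order, since each additional factor $c$ lowers order by one. Its order-preserving part $\partial_0$ is the Koszul differential of the map $\zeta:V\to\mathcal J$ given by
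$$\zeta(dx^i)=Y^i,\qquad\zeta(\alpha_b)=i\Big(\xi_b-\sum_a\tau^a_b\,\xi'_a\Big).$$
The leading part of $\varepsilon$ is restriction to the diagonal.

The displayed functions vanish on the diagonal of $X\times X$, and their differentials form a basis of its conormal bundle. Identify that bundle with $T^*X$ by $1\otimes a-a\otimes1\leftrightarrow da$. After pulling $V$ back to $X$, we obtain dilation-equivariant isomorphisms
$$V\cong T^*X,\qquad\mathcal J\cong\Gamma(\widehat{\operatorname{Sym}}\,T^*X).$$
The second is linear over functions of the first variable. The first identifies $\mathsf K_q(\mathcal S)$ with the formal sums of homogeneous $q$-forms on $X$.

Let $h_0$ be the standard contraction of the augmented Koszul complex. On $\operatorname{Sym}^k\otimes\Lambda^l$ it is the fibrewise de Rham differential divided by $k+l$, and it is zero if $k=l=0$. On the augmentation term it is $a\mapsto a\otimes1$. It preserves order, is linear over the first variable, and satisfies $h_0^2=0$.

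The operator $\partial h_0+h_0\partial$ commutes with $\partial$ and equals $1$ plus terms lowering order. It is therefore invertible, and
$$h=h_0(\partial h_0+h_0\partial)^{-1}$$
contracts the augmented complex $\mathsf K(\mathcal B)$.

For every homogeneous component of $h$, each Taylor coefficient of the output is a differential operator applied to finitely many Taylor coefficients of the input. Indeed, $h_0$ and the components of $\partial$ have this property, and it is stable under composition.

### 5.2. The chain map

Define $\Phi_q:\mathcal S^{\otimes q}\to\mathsf K_q(\mathcal B)$ by $\Phi_0=h(1)$ and $\Phi_q=h\Psi_q$, where
$$\begin{aligned}\Psi_q(a_1,\dots,a_q)={}&a_1\cdot\Phi_{q-1}(a_2,\dots,a_q)+\sum_{j=1}^{q-1}(-1)^j\Phi_{q-1}(\dots,a_j\star a_{j+1},\dots)\\&+(-1)^q\Phi_{q-1}(a_1,\dots,a_{q-1})\cdot a_q .\end{aligned}$$
The Hochschild coboundary squares to zero, so by induction $\partial\Psi_q=0$ and $\partial\Phi_q=\Psi_q$. Put
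$$\chi'(a_0\otimes\cdots\otimes a_q)=\mathsf K(\operatorname{ev}_{a_0})\,\Phi_q(a_1,\dots,a_q).$$
By (5), $\partial\chi'=\chi'b$. The homogeneous components of $\chi'$ are polydifferential.

We compute the leading one. Let $\varphi_q$ be the leading part of $\Phi_q$. At leading order, every term of $\Psi_q$ except the first lies in the image of $h_0$. So does $(a_1\otimes1)\varphi_{q-1}$. Since $h_0^2=0$,
$$\varphi_q(a_1,\dots,a_q)=h_0\big((1\otimes a_1-a_1\otimes1)\,\varphi_{q-1}(a_2,\dots,a_q)\big).$$
On the diagonal this equals $\frac1q\,da_1\wedge\varphi_{q-1}(a_2,\dots,a_q)$. Thus the leading part of $\chi'$ is the HKR map $\chi_0$.

Set $\chi=\Theta\chi'$. It has the same leading part, and $\partial_1\chi=\chi b$ by Lemma 6.

To identify $\partial_1$, apply this identity to $\sum_\pi\operatorname{sgn}(\pi)\,a_0\otimes a_{\pi(1)}\otimes\cdots\otimes a_{\pi(q)}$, with the $a_j$ homogeneous. The Hochschild boundary of this chain is the antisymmetrized Chevalley–Eilenberg boundary for the $\star$-commutator. Comparing leading terms by (S1) gives
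$$\partial_1(a_0\,da_1\cdots da_q)=-i\,\delta(a_0\,da_1\cdots da_q).$$
Hence $\partial_1=-i\delta$.

Polydifferential operators preserve supports and extend to the completed tensor products. We have therefore constructed a filtered chain map $\chi:\mathcal H(\mathcal A)\to(\widehat\Omega,-i\delta)$.

## 6. Proof of Theorem A

Write $\mathcal H=\mathcal H(\mathcal A)$ and $\Sigma=X/\mathbb R_+$, and fix a metric on $A$. A $q$-chain is a formal sum of functions $a_{\mathbf k}\in C^\infty(\Sigma^{q+1})$ with common compact support. It is indexed by multidegrees $\mathbf k\in\mathbb Z^{q+1}$ whose entries are bounded above.

Let $L_p$ be the degree $p$ part of the Hochschild complex of $\mathbb C[\mathbb Z]$. It has as a basis the $\mathbf k$ with $\sum k_j=p$. Then $\operatorname{gr}_p\mathcal H$ is the degreewise tensor product of the simplicial vector spaces $C_c^\infty(\Sigma^{\bullet+1})$ and $L_p$.

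By Connes' smooth HKR theorem [Co] and Eilenberg–Zilber, $\chi_0:\operatorname{gr}_p\mathcal H\to(\Omega_p^\bullet,0)$ is a quasi-isomorphism. This is the computation of $E^1$ in [BN1, §3]. So $\chi$ is an isomorphism of spectral sequences from $E^1$ onward. The differential of $\widehat\Omega$ is homogeneous of degree $-1$, which proves degeneration at $E^2$.

Convergence needs a further argument. The complex $\mathcal H$ is not complete for the total order filtration, because a series of chains of decreasing total order can have individual orders that are unbounded above.

Let $L^n_p\subset L_p$ be the simplicial subspace spanned by the $\mathbf k$ with $\sum k_j^+\le n$, where $k^+=\max(k,0)$.

**Lemma 7.** *For $p<0$ and $n\ge0$, the inclusion $L^n_p\to L_p$ is a quasi-isomorphism.*

*Proof.* It suffices to show that $L^n_p/L^{n-1}_p$ is acyclic for $n\ge1$. Put $m=-p\ge1$. This quotient is the part of bidegree $(n,n+m)$ in the Hochschild complex of $\mathbb C[x,y]/(xy)$.

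Apply HKR for free dg algebras [Lo, §5.4] to the Koszul resolution of this ring. Its Hochschild homology is thereby computed by
$$\mathbb C[x,y]/(xy)\otimes\Lambda(dx,dy)\otimes\mathbb C[u],\qquad u\mapsto x\,dy+y\,dx,$$
where $u$ has bidegree $(1,1)$. A basis in bidegree $(n,n+m)$ is
$$y^mu^n,\qquad y^{m-1}dy\,u^n,\qquad y^{m+1}dx\,u^{n-1},\qquad y^mdx\,dy\,u^{n-1}.$$
The differential sends the first and second elements to $\pm n$ times the third and fourth. ∎

For $n\ge0$ and a relatively compact open set $O\subset M$, let $\mathcal H^{n,O}$ consist of all formal sums whose terms satisfy
$$\sum k_j<0,\qquad\sum k_j^+\le n,\qquad a_{\mathbf k}\in C_c^\infty\big((\Sigma|_O)^{q+1}\big).$$
This is a subcomplex of $\mathcal H$, because the $B_j$ are local and $(k+l-j)^+\le k^++l^+$. It is complete for the total order filtration.

By Lemma 7 and HKR, the map
$$\chi:\mathcal H^{n,O}\to\prod_{p<0}\Omega^\bullet_p(X|_O)$$
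is a quasi-isomorphism on each graded piece. Its cone is complete and has acyclic graded pieces, so it is acyclic by successive approximation. Taking the union over $n$ and $O$ shows that $\chi:\mathcal H_{\le-1}\to\widehat\Omega_{\le-1}$ is a quasi-isomorphism.

The five lemma gives the same for $\mathcal H_{\le p}\to\widehat\Omega_{\le p}$, for every $p$. Taking the union over $p$ shows that $\chi$ induces a filtered isomorphism on homology. Statements (1) and (2) follow because $\delta$ is homogeneous.

For (3), use only $n=0$, and note that $\operatorname{gr}_0\mathcal H(\mathcal A_0)$ is the Hochschild complex of $C_c^\infty(\Sigma)$. ∎

*Proof of Corollary 2.* On $0$-chains, $\chi$ is the identity plus terms lowering order, so it is a topological isomorphism $\mathcal A\to\widehat\Omega^0$. It is injective on $H_0$, so it maps $b\mathcal H_1$ onto $\delta\widehat\Omega^1$.

A continuous functional on $\widehat\Omega^0$ is a family of continuous functionals $\lambda_k$ on the $\Omega^0_k$, vanishing for $k\ll0$. It kills $\delta\widehat\Omega^1$ exactly when each $\lambda_k$ is a Poisson residue. ∎

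## 7. Proof of Theorem B

We use the notation of §1.2 and two known facts [Br, BlG, PPT].

**(B1)** The Hochschild homology of $C^\infty(M)\rtimes G$ is the homology of $\mathcal C_\bullet^G$, where $\mathcal C_q=C^\infty(G\times M^{q+1})$. Here $\mathcal C_\bullet$ is the Hochschild complex of $C^\infty(M)$ with coefficients in $C^\infty(G\times M)$, on which $f$ acts by $f(x)$ on one side and by $f(gx)$ on the other. The HKR map is
$$f_0\otimes\cdots\otimes f_q\mapsto\tfrac1{q!}[f_0\,df_1\cdots df_q]\in\Omega_\Lambda^q .$$

**(B2)** The complex $\mathcal C_\bullet$ is the space of global sections of a complex of $C^\infty$-modules on $G\times M$, whose homology sheaf is supported on $\Lambda$. Near a point of $\Lambda$, with coordinates $y_j$ on $M$, antisymmetrization identifies this sheaf with the homology of the Koszul complex
$$(\Omega_{\rm rel},\iota_Y),\qquad Y=\sum_j(y_j\circ g-y_j)\,\partial/\partial y_j .$$
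The HKR map becomes the quotient map to $\Omega_\Lambda$. This is Connes' Koszul resolution with parameters, and it applies to any smooth family of diffeomorphisms.

### 7.1. Abelian identity component

Taking global sections of $C^\infty$-modules is exact, and so is taking $G$-invariants. It therefore suffices to show that, at each $(g,x)\in\Lambda$, the Koszul homology maps isomorphically onto the horizontal germs in $\Omega_\Lambda$.

**A local model.** Let $\mathfrak z=\mathfrak g^g$, with $\operatorname{Ad}g$-invariant complement $\mathfrak u$. The map $(u,\zeta)\mapsto e^uge^\zeta e^{-u}$ is a chart of $G$ at $g$. After translating $M$ by $e^u$, our family of diffeomorphisms becomes $ge^\zeta$, and $u$ is an inert parameter. Since $\mathfrak g$ is abelian, every $ge^\zeta$ has centralizer Lie algebra $\mathfrak z$.

Apply the slice theorem to the compact abelian group generated by $g$ and $\exp\mathfrak z$. Write $\mathfrak z=\mathfrak m\oplus\mathfrak h$, where $\mathfrak h$ is the stabilizer algebra of $x$, and write $\zeta=(\mu,\xi)$ accordingly. We get coordinates $w\in\mathfrak m$ along the orbit, and complex linear coordinates $y_j$ on the slice, permuted by conjugation, in which $ge^\zeta$ acts by
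$$w\mapsto w+\mu,\qquad y_j\mapsto\lambda_je^{\ell_j(\xi)}y_j .$$
Here $|\lambda_j|=1$ and $\ell_j:\mathfrak h\to i\mathbb R$ is linear.

Rescaling the $dy_j$ by invertible germs replaces $Y$ by
$$Y_0=\sum_k\mu_k\partial_{w_k}+\sum_{\lambda_j=1}\ell_j(\xi)\,y_j\partial_{y_j}+\sum_{\lambda_j\ne1}y_j\partial_{y_j}.$$
The rescaling acts trivially on $\Omega_\Lambda$. If $\lambda_j\ne1$, then $dy_j=0$ there. If $\lambda_j=1$, the factor $(e^{\ell_j}-1)/\ell_j$ is $1$ modulo $\ell_j$, and $\ell_j\,dy_j=0$ there.

**The polynomial computation.** Let $\Omega_{\rm pol}$ denote the relative forms that are polynomial in all these coordinates. Let $\mathfrak a$ be the ideal generated by the coefficients of $Y_0$ and their relative differentials.

For a conjugation-stable set $S\subset\{j:\lambda_j=1\}$, consider the real linear subspace
$$\Lambda_S=\{\mu=0,\ \ \ell_j(\xi)=0\ (j\in S),\ \ y_j=0\ (j\notin S)\}.$$
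Near the origin it lies in $\Lambda$. We claim that the sequences
$$0\to H(\Omega_{\rm pol},\iota_{Y_0})\to\Omega_{\rm pol}/\mathfrak a\xrightarrow{\ \text{contraction}\ }\mathfrak z^*\otimes\Omega_{\rm pol}/\mathfrak a,\tag{6}$$
$$0\to\Omega_{\rm pol}/\mathfrak a\xrightarrow{\ \text{restriction}\ }\bigoplus_S\Omega_{\rm pol}(\Lambda_S)\tag{7}$$
are exact.

The variables $y_j$ with $\lambda_j\ne1$ contribute a tensor factor $\mathbb C$ to both the homology and the quotient. The variables $\mu,w$ contribute $\mathbb C[w]$ to the homology and $\mathbb C[w,dw]$ to the quotient, whose horizontal part is $\mathbb C[w]$. So we need only treat $\xi$ and the $y_j$ with $\lambda_j=1$.

Use the multigrading in which $y_j$ and $dy_j$ have the same degree. In a multidegree $\mathbf n$ with support $S$, the forms are
$$y^{\mathbf n}\,\mathbb C[\mathfrak h]\otimes\Lambda(\theta_j:j\in S),\qquad\theta_j=dy_j/y_j,$$
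and $\iota_{Y_0}\theta_j=\ell_j$. Passing to the quotient by $\mathfrak a$ replaces $\mathfrak h$ by $\mathfrak h_S=\bigcap_{j\in S}\ker\ell_j$.

Let $K_S$ be the kernel of the linear map $\theta_j\mapsto\ell_j$. A basis of a complement of $K_S$ maps to a regular sequence, so the Koszul homology is
$$y^{\mathbf n}\,\mathbb C[\mathfrak h_S]\otimes\Lambda K_S .$$
This is exactly the horizontal part of the quotient, which proves (6). Restriction respects the multigrading, and restriction to $\Lambda_{S\cup\bar S}$ is injective on the quotient in multidegree $\mathbf n$. This proves (7).

**Smooth coefficients.** The ring of smooth germs is flat over the ring of analytic germs [Ma, Ch. VI], hence over the polynomial ring. So (6) and (7) remain exact with smooth germs as coefficients.

Consider the inclusions
$$C^\infty\mathfrak a\ \subset\ \mathcal I\,\Omega_{\rm rel}+d\mathcal I\wedge\Omega_{\rm rel}\ \subset\ \{\text{germs restricting to zero on every fixed set}\}.$$
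By the smooth form of (7), both are equalities. Hence the middle term of the smooth form of (6) is the stalk of $\Omega_\Lambda$, and the kernel of contraction consists exactly of the horizontal germs. This proves Theorem B(1). ∎

### 7.2. Nonabelian identity component

Let $H$ be $SO(3)$ or $SU(2)$. It acts through $SO(3)$, by conjugation, on the space $V_2$ of traceless real symmetric $3\times3$ matrices. Put $V=V_2^{\oplus3}$. Writing $g$ for the rotation defined by $h\in H$, define an invariant function on $H\times V$ by
$$F(h;S_1,S_2,S_3)=\operatorname{tr}\big((g-g^{-1})S_1S_2S_3\big).$$

**The function $F$ vanishes on $\Lambda$.** Suppose $g$ commutes with all the $S_j$. If $g^2=1$, then $F=0$. Otherwise $g$ has three distinct complex eigenvalues, so the $S_j$ commute with one another. Their product is then symmetric, while $g-g^{-1}$ is skew, and again $F=0$.

**The function $F$ is not a boundary, even near $S=0$.** Suppose that
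$$F(h;S)=f(h;S,S)-f(h;S,hS)$$
for a smooth invariant function $f$. Differentiating at $h=1$ in the direction $\xi\in\mathfrak{so}(3)$ gives
$$\operatorname{tr}(\xi S_1S_2S_3)=\omega_S(\xi\cdot S)$$
for an invariant one-form $\omega$ on $V$. The Taylor term at $S=0$ that is trilinear in $(S_1,S_2,S_3)$ reads
$$\operatorname{tr}(\xi S_1S_2S_3)=\phi_1([\xi,S_1],S_2,S_3)+\phi_2(S_1,[\xi,S_2],S_3)+\phi_3(S_1,S_2,[\xi,S_3]),$$
where the $\phi_j$ are invariant trilinear forms on $V_2$.

By the Clebsch–Gordan rule, such forms span a one-dimensional space. It is generated by $\operatorname{tr}(S_1S_2S_3)$, which is symmetric. So each term on the right is symmetric in two of the $S_j$, and antisymmetrizing gives
$$\operatorname{tr}\Big(\xi\sum_{\pi\in\mathfrak S_3}\operatorname{sgn}(\pi)\,S_{\pi(1)}S_{\pi(2)}S_{\pi(3)}\Big)=0 .$$
Now take
$$S_1=\operatorname{diag}(1,-1,0),\qquad S_2=E_{12}+E_{21},\qquad S_3=\operatorname{diag}(1,1,-2).$$
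The alternating sum is $[S_1,S_2]=2(E_{12}-E_{21})$. For $\xi=E_{12}-E_{21}$ the trace is $-4$, a contradiction.

**General $G$.** If $G^0$ is not abelian, then $\mathfrak g$ contains $\mathfrak{su}(2)$, so $G$ has a closed subgroup $H$ as above. Let $V^+\cong S^{15}$ be the one-point compactification of $V$, and let $M=G\times_HV^+$.

Invariant functions on $G\times M$ are the same as $H$-invariant functions on $G\times V^+$. Multiply $F$ by a compactly supported invariant cutoff on $V$ equal to $1$ near $0$. Extend the product from $H\times V^+$ to $G\times V^+$, and average over $H$. This gives $\widetilde F\in\mathcal C_0^G$.

Every point of $V^+\subset M$ has its stabilizer in $H$, so $\widetilde F$ vanishes on $\Lambda$. If $\widetilde F=bf$ with $f\in\mathcal C_1^G$, restricting $f$ to $H\times V\times V$ would make $F$ a boundary near $S=0$. So $\widetilde F$ is a nonzero class in the kernel of $HH_0\to C^\infty(\Lambda)^G$. This proves Theorem B(2). ∎

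In this example no other isomorphism of $C^\infty(G\times M)^G$-modules exists either, since $\widetilde F$ annihilates $C^\infty(\Lambda)^G$ but not $HH_0$. The obstruction is a Taylor coefficient, so it also survives passage to the Hausdorff quotient of $HH_0$.
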